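\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sph}{\mathbb S}
\newcommand{\disk}{\mathbb D}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\U}{\mathsf U}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\B}{\mathsf B}
\newcommand{\J}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\fg}{\mathfrak g}
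\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}

\title[Symmetry and intermediate Ricci curvature]{Large isometry groups, exotic spheres \\ and positive intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed $n$-manifold with positive $l$-th intermediate Ricci curvature is equivariantly diffeomorphic to a locally symmetric space of rank one, provided that its isometry group has dimension greater than $\frac12(\max\{l,16\}+5)n$. Products of two spheres show that the leading term $\frac12 ln$ is optimal. The result follows from a linearity theorem for actions of the classical groups, which holds in any cohomogeneity and, for the orthogonal groups, in a sharp range of $l$. As an application, the familiar orthogonal actions on Kervaire spheres, Brieskorn varieties and fake projective spaces preserve no metric with $\Ric_l>0$ for $l$ up to nearly half the dimension.
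\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemannian $n$-manifold has \emph{positive $l$-th intermediate Ricci curvature}, written $\Ric_l>0$, if
\[
\sec(Y,Y_1)+\cdots+\sec(Y,Y_l)>0
\]
for all orthonormal vectors $Y,Y_1,\ldots,Y_l$. The condition gets weaker as $l$ grows. It is positive sectional curvature for $l=1$ and positive Ricci curvature for $l=n-1$. For $l\geq2$ it puts no lower bound on the sectional curvature.

Exotic spheres and fake projective spaces can be very symmetric. The Brieskorn variety $M_r^{2q-1}\subset\C^{q+1}$, given by
\[
z_0^r+z_1^2+\cdots+z_q^2=0,\qquad \abs{z_0}^2+\cdots+\abs{z_q}^2=1,
\]
has a cohomogeneity one action of $\SO(2)\times\SO(q)$. The family contains the Kervaire spheres, and dividing by $(z_0,z)\mapsto(z_0,-z)$ produces fake real projective spaces. All of these manifolds have invariant metrics with positive Ricci curvature \cite{GZ}. At the other end of the scale, A.~Back and W.-Y.~Hsiang \cite{BH} ruled out invariant metrics with positive sectional curvature. K.~Grove, L.~Verdiani, B.~Wilking and W.~Ziller \cite{GVWZ} ruled out non-negative curvature for $q\geq4$ and $r\geq 3$. C.~He and P.~Rajan \cite{HR} identified the fake $13$-projective spaces $P^{13}_r$ inside Shimada's spheres with Brieskorn quotients, and extended the obstruction on them to the smaller group $\SO(2)\times\G_2$.

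Some exotic spheres are now known to be positively curved \cite{HLY,GG}. So these obstructions are best read as instances of a general question: how much curvature and how much symmetry together force a manifold, with its smooth structure and its action, to be standard? Our first result answers it along the whole scale of intermediate Ricci curvatures.

\begin{thm}\label{thm:degree}
Let $M^n$ be a closed connected Riemannian manifold with $\Ric_l>0$, and suppose that
\[
\dim\Isom(M)>\tfrac12\left(\max\{l,16\}+5\right)n .
\]
Then $M$ is diffeomorphic to a spherical space form, to a complex or quaternionic projective space, or to the $\Z_2$ quotient of an odd dimensional complex projective space. The diffeomorphism takes the identity component of $\Isom(M)$ to a group of isometries of the standard metric.
\end{thm}

\begin{rem}
(a) The product $\sph^a\times\sph^a$, $a\geq2$, has $\Ric_l>0$ for $l=a+1$, and its isometry group has dimension $\frac12ln$. Hence the bound is optimal up to the additive constant $5$.

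(b) The closest earlier result is for $l=1$. Wilking \cite{Wi} showed that a simply connected positively curved manifold with $\dim\Isom(M)\geq2n-6$ is homogeneous or tangentially homotopy equivalent to a rank one symmetric space. His constant is better than ours. Our concern is the range $l\geq2$, where orbit spaces need not be positively curved and the classification results we know of are for torus actions and small $l$; see for example \cite{KM}.
\end{rem}

Theorem \ref{thm:degree} is deduced from a result on the classical groups. Let $\G$ be $\SO(d)$, $\SU(d)$ or $\Sp(d)$, acting on $\F^d$ with $\F=\R$, $\C$ or $\Hq$, and put $u=\dim_\R\F$. A \emph{block of size $m$} is a conjugate of the standard subgroup $\SO(m)$, $\SU(m)$ or $\Sp(m)$.

\begin{thm}\label{thm:block}
Let a compact connected group $\K$ act isometrically on a closed connected Riemannian manifold $M$. Suppose that a normal subgroup of $\K$ is locally isomorphic to $\G$ and acts non-trivially, and that its principal isotropy group contains a block of size $m$, where $m\geq3$ for $\F=\R,\C$ and $m\geq2$ for $\F=\Hq$. If
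\[
\Ric_l>0\qquad\text{for some}\quad l\leq u(m-1),
\]
then $M$ is $\K$-equivariantly diffeomorphic to a linear model
\[
\sph\big(\Hom(\F^d,\F^k)\oplus W\big)/\sL .
\]
Here $\sL$ is a closed group of linear isometries of $\F^k$, $W$ is an orthogonal $\sL$-module, $\sL$ acts freely on the unit sphere, and $\K$ acts by isometries of the quotient metric.
\end{thm}

\begin{rem}\label{rem:sharp}
(a) There is no assumption on the cohomogeneity or on the fundamental group.

(b) For $\G=\SO(d)$ the range of $l$ is sharp. The Grassmannian of $2$-planes in $\R^{m+2}$ has a block of size $m$ in its isotropy group, and it has $\Ric_m>0$ for $m\geq 3$. See Section \ref{sec:degree}.

(c) The hypothesis on the isotropy group is that of Wilking's chain theorem \cite{Wi}, which gives a tangential homotopy equivalence when $l=1$.
\end{rem}

For exotic spheres and fake projective spaces we obtain the following.

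\begin{cor}\label{cor:exotic}
Let $M^n$ be an exotic sphere or a fake real projective space, and let $g$ be a metric on $M$ with $\Ric_l>0$. Then
\[
\dim\Isom(M,g)\leq\tfrac12(\max\{l,16\}+5)n .
\]
Moreover $l>u(m-1)$ for every isometric action as in Theorem \ref{thm:block}.
\end{cor}

\begin{cor}\label{cor:Brieskorn}
For $q\geq5$ and $r\geq2$, the Brieskorn variety $M^{2q-1}_r$ has no $\SO(q)$-invariant metric with $\Ric_{q-3}>0$. In particular, for odd $r\geq3$, the space $P^{13}_r$ has no $\SO(7)$-invariant metric with $\Ric_4>0$.
\end{cor}

\begin{rem}
(a) For $q\geq 3$, every homotopy $(4q-1)$-sphere that bounds a parallelizable manifold is a Brieskorn sphere with $2q-1$ quadratic variables \cite{Bri}. The group $\SO(2q-1)$ acts on it, with a block of size $2q-3$ in every isotropy group. By Corollary \ref{cor:exotic}, if the sphere is exotic then no invariant metric has $\Ric_{2q-4}>0$. This is close to the range $l\geq\lfloor n/2\rfloor+2$ in which P.~Reiser and D.~Wraith \cite{RW} construct metrics with $\Ric_l>0$ by plumbing.

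(b) Our argument needs strict positivity on two families of planes, see Lemma \ref{lem:planes}. It does not decide whether an exotic sphere with such an action can have an invariant metric of merely non-negative sectional curvature.
\end{rem}

The proof starts from the observation that the Killing fields which move the block come in large families of equal curvature. On them, $\Ric_l>0$ is as good as positive sectional curvature. These fields define a canonical matrix valued map on a frame bundle. We show that its direction is a submersion onto a sphere, and that its norm has only non-degenerate maxima on one fiber. This gives the smooth structure directly, without surgery theory.

Several ingredients have precedents. Obtuse vectors are obtained from a block and the Gauss equation in the Block Lemma of D.~Wulle \cite{Wu}. Commuting Killing fields under $\Ric_l>0$ were studied by L.~Mouill\'e \cite{Mo}. Comparing an action with a linear one through matrices is basic in the theory of multiaxial actions \cite{Br,Da}. The dimension count in Section \ref{sec:degree} is in the spirit of L.~N.~Mann \cite{Ma}.

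Sections 2--5 prepare the proof of Theorem \ref{thm:block}, which is given in Section 6. Theorem \ref{thm:degree} and the corollaries are proved in Section 7.

\section{Preliminaries}

In this section we fix notation for the classical groups and record two facts on smooth invariants. Our reference for transformation groups is \cite{Br}.

\subsection{Blocks}
Scalars act on $\F^d$ from the right. Orthogonality in $\F^d$ refers to the Hermitian product $v^*w$, while $\bk{\cdot,\cdot}$ always denotes a real inner product. For a subspace $V\subset\F^d$, let $\U(V)$ be its group of $\F$-linear isometries. Let $\G(V)\subset\G$ be the block $\SO(V)$, $\SU(V)$ or $\Sp(V)$, acting trivially on $V^\perp$.

Write $\F^d=A\oplus A'$, with $\dim A=k$ and $\dim A'=m$, and put $\B=\G(A')$. The lower bounds on $m$ in Theorem \ref{thm:block} give the following.
\begin{enumerate}[(B1)]
\item The real linear endomorphisms of $A'$ that commute with $\B$ are the scalars $\F$.
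\item $\B$ is transitive on the unit sphere of $A'$, and the stabilizer of a unit vector $y$ is transitive on the unit sphere of $A'\cap y^\perp$.
\item If $y,y'\in A'$ are orthogonal, then some $b\in\B$ has $by=-y$ and $by'=y'$.
\end{enumerate}

The normalizer of $\B$ is $\hat\J=(\U(A)\times\U(A'))\cap\G$, and $\hat\J/\B$ is identified with $\J=\U(A)$. Let $\fj$ be the Lie algebra of $\hat\J$. Then $\fg=\fj\oplus\fm$, where $\fm$ is spanned by the matrices
\[
X_{v,y}=yv^*-vy^*,\qquad v\in A,\quad y\in A' .
\]
We have $[\fm,\fm]\subset\fj$. As a $\B$-module, $\fj/\fb$ is trivial and $\fm$ is the sum of $k$ copies of $A'$. By (B1), the submodules of $\fm$ correspond to the subspaces of $A$.

\subsection{Smooth invariants}
The next statement combines the theorem of G.~Schwarz \cite{Sc} with the first fundamental theorem of invariant theory.

\begin{thm}\label{thm:Schwarz}
A smooth function of $(x,t)\in\Hom(\F^a,\F^j)\times\R^b$ that is invariant under $x\mapsto hx$, for all $h\in\U(\F^j)$, is a smooth function of $(x^*x,t)$.
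\end{thm}

Using invariant cut-off functions, one may apply this locally near an orbit. One may also let $t$ range in a half-space, by first extending and averaging.

\begin{lem}\label{lem:extension}
Let $V=A_0\oplus A'$, where $A_0\subset A$ has dimension $j$, and let $S=\Hom(\F^j,V)\oplus\R^b$. Let $h$ be a $\G(V)$-equivariant map from a ball about $0$ in $S$ to a sum of copies of $V$ and of trivial modules. If $h$ is smooth on the fixed subspace $S^\B$, then $h$ is smooth.
\end{lem}

\begin{proof}
We may assume that the target is $\R$ or $V$. The subspace $S^\B=\Hom(\F^j,A_0)\oplus\R^b$ meets every $\G(V)$-orbit. The group $\hat\J\cap\G(V)$ acts on it through the full group $\U(A_0)$.

If the target is $\R$, then $h(x,t)=c(x^*x,t)$ on $S^\B$, with $c$ smooth. If the target is $V$, then $h$ maps $S^\B$ to $A_0$. The function $\bk{h(x,t),v}$, for $v\in A_0$, is $\U(A_0)$-invariant, so it is a smooth function of $x^*x$, $x^*v$, $v^*v$ and $t$. Differentiating at $v=0$ gives $h(x,t)=x\,c(x^*x,t)$ on $S^\B$, with $c$ smooth and $\F^j$-valued.

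In both cases the formula defines a smooth equivariant map on the ball in $S$. It agrees with $h$ on $S^\B$, and hence everywhere.
\end{proof}

\section{The fixed point set of the block}

In this section we attach a vector bundle and a section to the action, see \eqref{eqn:s}, and determine their local structure. Curvature is not used yet.

Throughout Sections 3--6 we assume the hypotheses of Theorem \ref{thm:block}, and we take $m$ maximal. After passing to a finite cover, $\K=\G\times\sZ$ with $\sZ$ connected. For $\F=\R$, the first factor could a priori be the spin group. But the kernel of its projection to $\SO(d)$ lies in the block, and acts trivially on the tangent space at a point of a principal orbit. So it acts trivially on $M$. Since $\G$ acts non-trivially, $k=d-m\geq1$. We identify elements of $\fg$ with Killing fields on $M$.

Choose a point $p_0$, on a principal $\G$-orbit, that is fixed by $\B$. Let $N$ be the union of the $\hat\J$-translates of the component of $M^\B$ through $p_0$. It is a closed totally geodesic submanifold, on which $\J\times\sZ$ acts, and $N/\J$ is connected. Geodesics normal to the orbit at $p_0$ are fixed by $\B$, so $N$ meets every $\G$-orbit.

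By the maximality of $m$, the space $\fm$ injects into $T_{p_0}M$, and its image is the normal space of $N$. Hence at every $p\in N$ the normal space $\nu_p$ is, as a $\B$-module, the sum of $k$ copies of $A'$. Put
\[
E_p=\Hom_\B(A',\nu_p).
\]
This is a $k$-dimensional $\F$-vector space, with $(\xi\lambda)(y)=\xi(y\bar\lambda)$. It has the metric $\bk{\xi,\eta}=g(\xi(y),\eta(y))$, where $y\in A'$ is any unit vector. The normal connection induces a metric $\F$-linear connection $\nabla$ on the bundle $E\to N$. The group $\hat\J\times\sZ$ acts on $E$ by $(n\xi)(y)=n_*\xi(n^{-1}y)$, and $\B$ acts trivially.

The fields in $\fm$ are normal along $N$. So we can define $\F$-linear maps
\begin{equation}\label{eqn:s}
s_p:A\to E_p,\qquad s_p(v)(y)=X_{v,y}(p).
\end{equation}
They satisfy $n\circ s_p=s_{np}\circ n$ for $n\in\J$, and $s$ is $\sZ$-invariant. For $Y\in T_pN$ we have $(\nabla_Ys)(v)(y)=\nabla_YX_{v,y}$.

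\begin{lem}\label{lem:local}
Let $p\in N$, $j=\dim\ker s_p$ and $V_p=\ker s_p\oplus A'$.
\begin{enumerate}
\item The block $\G(V_p)$ fixes $p$, and the isotropy algebra $\fg_p$ preserves $V_p$.
\item As $\G(V_p)$-modules, the slice at $p$ is the sum of $j$ copies of $V_p$ and a trivial module, and $T_pM$ is the sum of $k$ copies of $V_p$ and a trivial module.
\item The set $N^\circ$, on which $s$ is invertible, is dense in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=V_p$ and $w=j+m$. The algebra $\fb$ and the $X_{v,y}$ with $v\in\ker s_p$ generate the Lie algebra of $\G(V)$. So $\G(V)$ fixes $p$. Under this group, $\fg$ is the sum of the block algebra, of $\Hom(V^\perp,V)$, and of a trivial module that preserves $V$. A non-zero submodule of $\Hom(V^\perp,V)$ contains some $X_{v,y}\neq0$ with $v\in V^\perp$, and this field does not vanish at $p$. So $\fg_p\cap\Hom(V^\perp,V)=0$, which proves (1).

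It also follows that the tangent space of the orbit is the sum of $k-j$ copies of $V$ and a trivial module. Thus, as a $\B$-module, the slice $S$ is the sum of $j$ copies of $A'$ and a trivial module. Note that $\hat\J\cdot\exp(S^\B)$ contains a neighborhood of $p$ in $N$.

We first prove (2) for $p$ in the closure of $N^\circ$. We may assume that $j\geq1$, and we have to show that each non-trivial summand of $S$ is the standard module.

Suppose that $\F=\Hq$. The weights of $S\otimes\C$ restrict to $0$ or $\pm e_i$ on the maximal torus of $\B$, which has rank at least two. The Weyl group permutes the coordinates. So every weight is $0$ or $\pm e_i$, and the claim follows.

Suppose that $\F=\R$ or $\C$. Consider the circle in $\B$ that rotates a $2$-plane, or the circle $\mathrm{diag}(t,t^{-1},1,\ldots,1)$, respectively. Its weights on $S\otimes\C$ are $0$ and $\pm1$, and the weight $1$ has multiplicity $uj\leq u(w-3)$. So each non-trivial constituent of $S\otimes\C$ is an exterior power $\Lambda^i\C^w$, or, when $\F=\R$, a half of $\Lambda^{w/2}\C^w$. The weight $1$ has multiplicity $\binom{w-2}{i-1}$ in $\Lambda^i\C^w$. Assume that $2\leq i\leq w-2$.
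\begin{itemize}
\item If $i\neq w/2$, then the constituent, together with its dual when $\F=\C$, contributes at least $u(w-2)$. This is too much.
\item If $i=w/2$, then it contributes $\frac u2\binom{w-2}{w/2-1}$. For $w=6$ it is not of real type, so the contribution is doubled. This is too much unless $w=4$.
\end{itemize}
If $w=4$, then $j=1$, and $S$ is the sum of a trivial module and either $\Lambda^2_\pm\R^4$ or the $\SU(4)$-module $\R^6$. Neither of these has a non-zero $\B$-fixed vector. Then $\G(V)$ fixes $S^\B$, and $s$ is singular on a neighborhood of $p$. This contradicts the choice of $p$.

So $S=\Hom(\F^j,V)\oplus\R^b$. For small $(x,t)\in S^\B=\Hom(\F^j,\ker s_p)\oplus\R^b$, the kernel of $s$ at $\exp(x,t)$ is the orthogonal complement of $\im x$ in $\ker s_p$. Hence $N^\circ$ is dense near $p$. The closure of $N^\circ$ is therefore open. It is also $\J$-invariant and contains $p_0$, so it equals $N$. This proves (3), and (2) at every point.
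\end{proof}

\begin{lem}\label{lem:kernel}
Let $p\in N$ and $A_0=\ker s_p$.
\begin{enumerate}
\item The subgroup $\U(A_0)\subset\J$ fixes $p$ and acts trivially on $E_p$.
\item Every linear map $A_0\to E_p$ is the restriction of $\nabla_Ys$ for some $Y\in T_pN$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}(2), each $\xi\in E_p$ extends to a $\G(V_p)$-equivariant map $V_p\to T_pM$. Every element of $\U(A_0)$ is represented by some $n\in\hat\J\cap\G(V_p)$. Then $np=p$ and $n_*\xi(n^{-1}y)=\xi(y)$, which is (1).

For (2), let $v,v'\in A_0$ and $Y=\xi(v')$. This vector is fixed by $\B$, so it lies in $T_pN$. Since $X_{v,y}$ vanishes at $p$, its derivative is given by the isotropy representation:
\[
\nabla_YX_{v,y}=\xi(X_{v,y}v')=\xi(y\,v^*v').
\]
Thus $(\nabla_Ys)(v)=\xi\,(v')^*v$. These maps of rank one span $\Hom(A_0,E_p)$.
\end{proof}

\section{The curvature inequalities}

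In this section we turn $\Ric_l>0$ into inequalities for the functions
\[
\varphi_v=\abs{s(v)}^2:N\to\R,\qquad v\in A .
\]
The curvature hypothesis enters only through the next lemma.

\begin{lem}\label{lem:planes}
Let $p\in N$, let $\xi,\eta\in E_p$ and $Y\in T_pN$ be non-zero, and let $y,y'\in A'$ be orthogonal unit vectors. Then
\[
\sec(\xi(y),\eta(y'))>0\qquad\text{and}\qquad\sec(Y,\xi(y))>0 .
\]
\end{lem}

\begin{proof}
By (B3), the subspace $\eta(A'\cap y^\perp)$ is orthogonal to $\xi(y)$. It has dimension $u(m-1)\geq l$. By (B2), the stabilizer of $y$ in $\B$ fixes $\xi(y)$ and is transitive on the unit sphere of this subspace. So all planes spanned by $\xi(y)$ and a vector of the subspace have the same curvature. The sum of $l$ of these equal numbers is positive.

The second inequality follows in the same way from the action of $\B$ on $\xi(A')$, which has dimension $um$.
\end{proof}

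\begin{prop}\label{prop:inequalities}
The following hold at each $p\in N$.
\begin{enumerate}
\item If $v,w\in A$ are orthogonal, and $s(v)$ and $s(w)$ are non-zero, then
\[
\bk{\nabla\varphi_v,\nabla\varphi_w}<0 .
\]
\item If $s(v)\neq0$, and $Y\in T_pN$ is non-zero with $(\nabla_Ys)(v)=0$, then
\[
\Hess\varphi_v(Y,Y)<0 .
\]
\item If $Y\in T_pN$ is orthogonal to the $\J$-orbit, then the real bilinear form $\bk{(\nabla_Ys)(v),s(w)}$ is symmetric in $v$ and $w$.
\end{enumerate}
\end{prop}

\begin{proof}
For Killing fields $U,U',U''$, the Koszul formula reads
\[
2g(\nabla_UU',U'')=g([U,U'],U'')+g([U,U''],U')+g([U',U''],U).
\]
If the three fields lie in $\fm$, then they are normal to $N$, while their brackets lie in $\fj$ and are tangent to $N$. So the right hand side vanishes on $N$. Over $N^\circ$ the fields in $\fm$ span $\nu$. By Lemma \ref{lem:local}(3), it follows that $\nabla_UU'$ is tangent to $N$ at every point of $N$, for all $U,U'\in\fm$.

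For (1), take orthogonal unit vectors $y,y'\in A'$, and let $U=X_{v,y}$ and $U'=X_{w,y'}$. These matrices act on mutually orthogonal planes in $\F^d$, so they commute. The element $b$ of (B3) reverses $U$, preserves $U'$ and acts trivially on $T_pN$. Hence $\nabla_UU'=0$ at $p$. Moreover $\nabla_UU=-\frac12\operatorname{grad}\abs U^2$ is tangent to $N$, so it equals $-\frac12\nabla\varphi_v$; the same applies to $U'$. The curvature formula for commuting Killing fields now gives
\[
g(R(U,U')U',U)=\abs{\nabla_UU'}^2-g(\nabla_UU,\nabla_{U'}U')=-\tfrac14\bk{\nabla\varphi_v,\nabla\varphi_w}.
\]
The left hand side is positive by Lemma \ref{lem:planes}.

For (2), note that $U=X_{v,y}$ is a Jacobi field along the geodesics of $N$. So
\[
\Hess\varphi_v(Y,Y)=2\abs{\nabla_YU}^2-2g(R(U,Y)Y,U).
\]
The first term vanishes, and Lemma \ref{lem:planes} applies to the second.

For (3), let $U=X_{v,y}$ and $U'=X_{w,y}$. The Killing equation gives
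\[
g(\nabla_YU,U')-g(\nabla_YU',U)=g([U,U'],Y).
\]
This vanishes, because $[U,U']\in\fj$ is tangent to the $\J$-orbit.
\end{proof}

\section{The frame bundle}

In this section we determine the frame bundle of $E$ up to equivariant diffeomorphism, see Proposition \ref{prop:P}. Let
\[
P=\{(p,f): p\in N,\ f:A\to E_p\text{ is a linear isometry}\}.
\]
We write $\J'$ for its structure group, a second copy of $\U(A)$, which acts by $f\mapsto fh^{-1}$. This action commutes with the action of $\J\times\sZ$. The map
\[
z:P\to\End(A),\qquad z(p,f)=f^{-1}\circ s_p ,
\]
is $\sZ$-invariant, and $(n,h)\in\J\times\J'$ changes $z$ into $hzn^{-1}$. This formula and Lemma \ref{lem:kernel}(1) show that
\begin{equation}\label{eqn:stabilizer}
\text{the stabilizer of $(p,f)$ in $\J$ is $\U(\ker z)$.}
\end{equation}
On the horizontal lift of $Y\in T_pN$, the differential $dz$ takes the value $f^{-1}\nabla_Ys$.

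\subsection{The submersion}

\begin{lem}\label{lem:cokernel}
Let $\alpha\in\End(A)$ be orthogonal to the image of $dz$ at $(p,f)$. Then there are an orthonormal basis $\{v_i\}$ of $(\ker z)^\perp$ and real numbers $\delta_i$ such that
\[
\alpha=z\sum_i\delta_iv_iv_i^*\qquad\text{and}\qquad\sum_i\delta_i\nabla\varphi_{v_i}(p)=0 .
\]
The non-zero $\delta_i$ all have the same sign.
\end{lem}

\begin{proof}
The image of $dz$ contains $az$ and $za$ for every skew-Hermitian $a$. So $\alpha z^*$ and $z^*\alpha$ are Hermitian. The first condition shows that $\alpha$ maps $(\ker z)^\perp$ into $\im z$. The second shows that it maps $\ker z$ into $(\im z)^\perp$. Hence $\alpha=\alpha_0+zD$, where $\alpha_0$ vanishes on $(\ker z)^\perp$ and $D$ is an endomorphism of $(\ker z)^\perp$. Since $\alpha z^*=zDz^*$, the endomorphism $D$ is Hermitian.

Let $n\in\J$ be $-1$ on $\ker z$ and $+1$ on its complement. By \eqref{eqn:stabilizer} it fixes $(p,f)$. So $\alpha n=-\alpha_0+zD$ is also orthogonal to the image of $dz$, and therefore so is $\alpha_0$. Lemma \ref{lem:kernel}(2) then gives $\alpha_0=0$.

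Write $D=\sum\delta_iv_iv_i^*$. For every $Y\in T_pN$,
\[
0=\bk{zD,f^{-1}\nabla_Ys}=\sum\delta_i\bk{s(v_i),(\nabla_Ys)(v_i)}=\tfrac12\sum\delta_i\,Y\varphi_{v_i}.
\]
Suppose that both signs occur among the $\delta_i$. Then the vector
\[
\Xi=\sum_{\delta_i>0}\delta_i\nabla\varphi_{v_i}=\sum_{\delta_j<0}\abs{\delta_j}\nabla\varphi_{v_j}
\]
satisfies
\[
\abs\Xi^2=\sum_{\delta_i>0>\delta_j}\delta_i\abs{\delta_j}\bk{\nabla\varphi_{v_i},\nabla\varphi_{v_j}}<0
\]
by Proposition \ref{prop:inequalities}(1). This is absurd.
\end{proof}

Let $\sph$ be the unit sphere of $\End(A)$, and let $P_0=z^{-1}(0)$.

\begin{cor}\label{cor:submersion}
The map $z$ is a submersion along $P_0$. The map
\[
\hat z=z/\abs z:P\setminus P_0\to\sph
\]
is a submersion everywhere.
\end{cor}

\begin{proof}
If $z=0$, then Lemma \ref{lem:cokernel} gives $\alpha=0$. If $z\neq0$, then a vector tangent to $\sph$ and orthogonal to the image of $d\hat z$ is an $\alpha$ as in the lemma, with
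\[
0=\bk{\alpha,z}=\sum\delta_i\varphi_{v_i}(p).
\]
Each $\varphi_{v_i}(p)$ is positive, and the $\delta_i$ do not change sign. So $\alpha=0$.
\end{proof}

\subsection{The central fiber}
Let $F=\hat z^{-1}(I/\sqrt k)$. The projection $P\to N$ identifies it with the submanifold
\[
\{p\in N:\ s_p^*s_p=\lambda(p)I\text{ for some }\lambda(p)>0\},
\]
since the frame at such a point is $f=s_p/\sqrt{\lambda(p)}$. The diagonal of $\J\times\J'$ preserves $F$, and its action corresponds to that of $\J$ on $N$. Note that $k\lambda=\abs z^2$.

\begin{prop}\label{prop:maxima}
At a critical point of $\lambda:F\to\R$, the Hessian is negative definite on the orthogonal complement of the $\J$-orbit.
\end{prop}

\begin{proof}
Let $p$ be a critical point. Then $dz$ is not surjective there. Otherwise some vector would have $dz=z$; it would be tangent to $F$ and would increase $\lambda$. By Lemma \ref{lem:cokernel} there are numbers $\delta_i\geq0$, not all zero, such that $\psi=\sum\delta_i\varphi_{v_i}$ is critical at $p$ as a function on $N$. On $F$ we have $\psi=(\sum\delta_i)\lambda$. Hence the Hessian of $\lambda$ is a positive multiple of the restriction of $\Hess\psi$ to $T_pF$.

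Let $Y\in T_pF$ be non-zero and orthogonal to the orbit. We differentiate $\bk{s(v),s(w)}=\lambda\bk{v,w}$ in the direction $Y$. Since $Y\lambda=0$, the form $\bk{(\nabla_Ys)(v),s(w)}$ is skew. By Proposition \ref{prop:inequalities}(3) it is also symmetric, so it vanishes. As $s_p$ is surjective, $\nabla_Ys=0$. Proposition \ref{prop:inequalities}(2) now gives $\Hess\psi(Y,Y)<0$.
\end{proof}

\subsection{The product structure}
Fix $\eps>0$ so small that $z$ is a submersion wherever $\abs z\leq2\eps$. If $P_0$ is empty, we take $2\eps<\min\abs z$. Let $\disk$ be the closed ball of radius $\eps$ in $\End(A)$. Parallel transport along rays, for an invariant connection, gives an equivariant diffeomorphism
\begin{equation}\label{eqn:inner}
z^{-1}(\disk)\cong P_0\times\disk
\end{equation}
over $\disk$. By \eqref{eqn:stabilizer}, the group $\J$ acts trivially on $P_0$. Put
\[
P_1=\{\abs z\geq\eps\}\qquad\text{and}\qquad F_1=F\cap P_1 .
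\]
Then \eqref{eqn:inner} identifies $\partial P_1$ with $P_0\times\sph$, and $\partial F_1$ with $P_0$. We let $\J'$ act on $F_1$ through the diagonal action above.

\begin{lem}\label{lem:product}
There is a $\J\times\J'\times\sZ$-equivariant diffeomorphism $P_1\cong F_1\times\sph$ that is the identity on the boundary $P_0\times\sph$. On the product, $\J$ acts only on $\sph$, the group $\sZ$ acts only on $F_1$, and $\J'$ acts on both factors.
\end{lem}

\begin{proof}
By Corollary \ref{cor:submersion}, $\hat z:P_1\to\sph$ is an equivariant fiber bundle. Its fibers are compact manifolds with boundary, and it is a product along the boundary. The $\J$-orbits in $\sph$ are the level sets of $\zeta\mapsto\zeta\zeta^*$. By \eqref{eqn:stabilizer}, the stabilizer of $\zeta$ in $\J$ acts trivially on the fiber over $\zeta$. This has two consequences.

First, the fibers over the points of one $\J$-orbit are canonically identified. So we may speak of the fiber $\mathcal F(Q)$, for each Hermitian $Q\geq0$ of trace one.

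Second, by the slice theorem, each orbit has an invariant neighborhood over which the bundle has a trivialization in which $\J$ acts only on the base. We choose these trivializations to extend the one on the boundary. Their transition maps are $\J$-invariant. By Theorem \ref{thm:Schwarz}, they depend smoothly on $\zeta\zeta^*$ and the fiber variable. The same holds for the action of $\J'\times\sZ$ written in these trivializations, with the group element as a further parameter.

Now put
\[
Q_t(\zeta)=(1-t)\,\zeta\zeta^*+\frac tk\,I,\qquad(\zeta,t)\in\sph\times[0,1].
\]
Substituting $Q_t(\zeta)$ into the transition maps, we see that the fibers $\mathcal F(Q_t(\zeta))$ form a smooth bundle $\mathcal B$ over $\sph\times[0,1]$. Since $Q_t(h\zeta n^{-1})=hQ_t(\zeta)h^{-1}$, the group $\J\times\J'\times\sZ$ acts smoothly on $\mathcal B$. The restriction of $\mathcal B$ to $t=0$ is $P_1$, and its restriction to $t=1$ is $F_1\times\sph$. The boundaries of the fibers form the product $P_0\times\sph\times[0,1]$.

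Lift $\partial/\partial t$ to a vector field on $\mathcal B$ that equals $\partial/\partial t$ on this product, and average it over the group. The time one map of its flow is the required diffeomorphism.
\end{proof}

\begin{prop}\label{prop:P}
There are a closed subgroup $\tilde\sL\subset\J'\times\sZ$ that projects onto $\sZ$, and an orthogonal $\tilde\sL$-module $W$, such that
\[
P\cong(\J'\times\sZ)\times_{\tilde\sL}\sph\big(\End(A)\oplus W\big)
\]
equivariantly. Here $\tilde\sL$ acts on $\End(A)$ from the left, through $\J'$, and $\J$ acts from the right. The group $\sL=\tilde\sL\cap\J'$ acts freely on this sphere.
\end{prop}

\begin{proof}
The function $\lambda$ is constant, minimal and regular along $\partial F_1$. By Proposition \ref{prop:maxima}, its critical set consists of finitely many $\J'$-orbits, and each is a non-degenerate local maximum. Since $\sZ$ is connected, it preserves each of these orbits. Equivariant Morse theory \cite{Wa} shows that $F_1$ is the disjoint union of their normal disk bundles:
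\[
F_1\cong\bigsqcup_i(\J'\times\sZ)\times_{\tilde\sL_i}\disk(W_i).
\]
Each $\tilde\sL_i$ projects onto $\sZ$. By \eqref{eqn:inner} and Lemma \ref{lem:product},
\[
P\cong(F_1\times\sph)\cup(\partial F_1\times\disk),
\]
where the gluing map is the identity. For each $i$, the union $(\disk(W_i)\times\sph)\cup(\sph(W_i)\times\disk)$ is the standard decomposition of $\sph(\End(A)\oplus W_i)$. Equivariant collars are unique up to isotopy, so $P$ is a disjoint union of manifolds of the stated form.

There is only one of them, because $P/(\J\times\J')=N/\J$ is connected. Finally, $\sL$ acts freely on the sphere because $\J'$ acts freely on $P$.
\end{proof}

\section{Proof of Theorem \ref{thm:block}}

In this section we pass from $N$ to $M$. Let $\sL$, $\tilde\sL$ and $W$ be as in Proposition \ref{prop:P}. Since $\sL$ acts freely on $\sph(\End(A)\oplus W)$, it acts freely on $\sph(A)$ and on $\sph(W)$. So
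\[
M'=\sph\big(\Hom(\F^d,A)\oplus W\big)/\sL
\]
is a manifold, on which $\G\times\sZ=\G\times\tilde\sL/\sL$ acts by isometries. The maps that vanish on $A'$ form the submanifold
\[
N'=\sph\big(\End(A)\oplus W\big)/\sL\subset M',
\]
which meets every $\G$-orbit.

Dividing by $\J'$ in Proposition \ref{prop:P}, we get a $\hat\J\times\sZ$-equivariant diffeomorphism $\Phi:N\to N'$. The diffeomorphism of that proposition preserves stabilizers in $\J$. So by \eqref{eqn:stabilizer},
\begin{equation}\label{eqn:kernels}
\Phi(p)=[\zeta,w]\quad\text{implies}\quad V_p=\ker(\zeta:\F^d\to A).
\end{equation}
In particular $\G(V_p)$ fixes $\Phi(p)$.

\begin{lem}\label{lem:canonical}
If $g\in\G$, and both $p$ and $gp$ lie in $N$, then $gV_p=V_{gp}$.
\end{lem}

\begin{proof}
Put $V'=g^{-1}V_{gp}$. The block $\G(V')$ fixes $p$, so it preserves $V_p$ by Lemma \ref{lem:local}(1). It acts irreducibly on $V'$ and trivially on the complement. Hence either $V'\subset V_p$ or $V'\perp V_p$.

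Suppose that $V'\perp V_p$. Then $V'\subset A$ and $\G(V')\subset\hat\J$. As $\dim V'\geq m$, there is an element $n\neq1$ of $\G(V')$ that fixes a non-zero vector $v\in V'$. It fixes $\Phi(p)=[\zeta,w]$, so $\zeta n^{-1}=h\zeta$ for some $h\in\sL$. By \eqref{eqn:kernels}, $\zeta$ is injective on $V'$. So $h$ fixes the non-zero vector $\zeta v$, and therefore $h=1$. Then $\zeta n^{-1}=\zeta$, which forces $n=1$. This is a contradiction.

Thus $gV_p\supset V_{gp}$. The opposite inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
We extend $\Phi$ by the rule $\Phi(gp)=g\Phi(p)$, for $g\in\G$ and $p\in N$.

To see that this is well defined, suppose that $p$ and $gp$ both lie in $N$. By Lemma \ref{lem:canonical}, $g^{-1}A'\subset V_p$. Choose $g'\in\G(V_p)$ with $g'A'=g^{-1}A'$. Then $n=gg'$ preserves $A'$, so it lies in $\hat\J$. Since $g'$ fixes both $p$ and $\Phi(p)$, we get
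\[
g\Phi(p)=n\Phi(p)=\Phi(np)=\Phi(gp).
\]
In $M'$, the analogue of Lemma \ref{lem:canonical} for the kernels in \eqref{eqn:kernels} is obvious. So $\Phi^{-1}$ extends in the same way, and $\Phi:M\to M'$ is a $\G\times\sZ$-equivariant bijection.

It remains to prove smoothness. By equivariance it suffices to do so on a small ball in the slice $S$ at each point $p\in N$. The block $\G(V_p)$ fixes $p$ and $\Phi(p)$, and $S=\G(V_p)\cdot S^\B$. So, on such a ball,
\[
h=\exp_{\Phi(p)}^{-1}\circ\,\Phi\circ\exp_p
\]
is a well defined $\G(V_p)$-equivariant map to $T_{\Phi(p)}M'$. It is smooth on $S^\B$, because $\exp_p(S^\B)\subset N$. By Lemma \ref{lem:local}(2), $S$ has the form required in Lemma \ref{lem:extension}. The tangent space and the slice of the linear model at $\Phi(p)$ are also sums of copies of $V_p$ and trivial modules, the slice containing $\dim V_p-m$ copies. Hence $h$ is smooth, and the same argument applies to $\Phi^{-1}$.
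\end{proof}

\section{Proof of Theorem \ref{thm:degree} and the corollaries}\label{sec:degree}

In this section we show that a large isometry group always has a large block in its principal isotropy group. No curvature assumption is needed for this.

\begin{prop}\label{prop:findblock}
Let a compact connected group $\K$ act effectively on a connected $n$-manifold. Let $l'\geq16$ be an integer, and suppose that $\dim\K>\frac12(l'+5)n$. Then $\K$ has a normal subgroup that is locally isomorphic to $\SO(d)$, $\SU(d)$ or $\Sp(d)$, and whose principal isotropy group contains a block of size $m\geq16$ with $u(m-1)\geq l'$.
\end{prop}

\begin{proof}
Let $\fh$ be a principal isotropy algebra. It acts faithfully on $R=\fk/\fh$, and $\dim R\leq n$. Hence
\begin{equation}\label{eqn:dimh}
\dim\fh>\tfrac12(l'+3)n,
\end{equation}
and the center of $\fh$ has dimension at most $n/2$.

\smallskip
\emph{Step 1: a simple ideal that moves few directions.} Decompose $R\otimes\C$ into irreducible summands $R_\beta$. Up to a character, each $R_\beta$ is a tensor product of non-trivial irreducible modules of some of the simple ideals of $\fh$. Let their dimensions be $t_1\geq t_2\geq\cdots\geq t_c\geq2$. If $c\geq1$, we call the ideal belonging to $t_1$ the \emph{leader} of $R_\beta$. The other ideals that act on $R_\beta$ have total dimension at most
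\[
\sum_{i\geq2}t_i^2\leq t_1\sum_{i\geq2}t_i\leq\prod_{i\geq1}t_i=\dim R_\beta .
\]
So the simple ideals that act on some summand without leading it have total dimension at most $n$.

Each of the remaining simple ideals $\fs$ leads every summand on which it acts. Let $n_\fs$ be the dimension of the non-trivial part of $R$ as an $\fs$-module. No two of these ideals act on the same summand, so $\sum n_\fs\leq n$. Comparing with \eqref{eqn:dimh}, we find one of them with
\begin{equation}\label{eqn:ratio}
\dim\fs>\tfrac12\,l'\,n_\fs\geq8\,n_\fs .
\end{equation}
Since $\fs$ acts trivially on $\fh/\fs$, the number $n_\fs$ is also the dimension of the non-trivial part of $\fk/\fs$.

\smallskip
\emph{Step 2: the type of $\fs$.} As $\fs$ embeds in $\mathfrak{so}(n_\fs)$, inequality \eqref{eqn:ratio} gives $n_\fs\geq18$ and $\dim\fs>144$. It also excludes $\mathfrak e_8$, whose smallest non-trivial module is the adjoint one. So $\fs$ is $\mathfrak{so}(t)$, $\mathfrak{su}(t)$ or $\mathfrak{sp}(t)$, of rank at least $9$.

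For these algebras, every non-trivial irreducible complex module other than the standard one and its dual has dimension greater than $\frac13\dim\fs$. Hence $\fk/\fs$ is a sum of trivial and standard modules, and $n_\fs\geq ut$. Substituting in \eqref{eqn:ratio}, we get
\[
t\geq l'+2\ \text{ for }\mathfrak{so}(t),\qquad t\geq l'\ \text{ for }\mathfrak{su}(t)\text{ and }\mathfrak{sp}(t).
\]
Put $m=t-1$ and $\fb=\mathfrak{so}(m)\subset\fs$ if $\fs=\mathfrak{so}(t)$ with $t$ odd. Otherwise put $m=t$ and $\fb=\fs$. In all cases $m\geq16$ and $u(m-1)\geq l'$, and $\fb$ has the same rank as $\fs$.

\smallskip
\emph{Step 3: $\fb$ is a block.} No root of $\fb$ is a weight of the standard module of $\fs$. So each root of $\fb$ occurs in $\fk\otimes\C$ with multiplicity one. A maximal torus of $\K$ containing that of $\fb$ therefore preserves the root spaces of $\fb$. This means that the roots of $\fb$ form a closed irreducible subsystem of the root system of $\fk$, of type $A$, $C$ or $D$ and of rank at least $9$. In particular, the simple ideal $\fg\subset\fk$ that contains $\fb$ is classical.

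Such a subsystem of a classical root system belongs either to a block, or to the standard $\mathfrak{su}(m)$ inside a block $\mathfrak{so}(2m)$ or $\mathfrak{sp}(m)$. In the last two cases, $\Lambda^2\C^m$ or $S^2\C^m$ would occur in $\fk/\fs$, contrary to Step 2. So $\fb$ is a block of $\fg$.

The ideal $\fg$ generates the required normal subgroup. Indeed, every point of the open dense union of the principal $\K$-orbits is fixed by a conjugate of the block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Apply Proposition \ref{prop:findblock} to the identity component $\K$ of $\Isom(M)$, with $l'=\max\{l,16\}$. By Theorem \ref{thm:block}, $M$ is $\K$-equivariantly diffeomorphic to the quotient of a round sphere by a compact group $\sL$ that acts freely and linearly.

Such a group is finite, or $\sph^1$, or $\sph^3$, or the normalizer of $\sph^1$ in $\sph^3$; see \cite[Section III.8]{Br}. The corresponding quotients are a spherical space form, a complex projective space, a quaternionic projective space, and the $\Z_2$ quotient of an odd dimensional complex projective space. Each carries its standard metric.
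\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
Among the quotients just listed, a homotopy sphere is the standard sphere, and a homotopy real projective space is the standard real projective space. So neither Theorem \ref{thm:degree} nor Theorem \ref{thm:block} can apply to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Brieskorn}]
The principal isotropy group of $\SO(q)$ on $M_r^{2q-1}$ is the block $\SO(q-2)$. Suppose that an invariant metric has $\Ric_{q-3}>0$. Then Theorem \ref{thm:block} applies with $m=q-2$.

The manifold is simply connected and odd dimensional, so $\sL$ is trivial. Hence the action is a linear action on a sphere, and the fixed point set of $\SO(q-2)$ is a sphere. But this fixed point set is $M_r^3$, a lens space with fundamental group $\Z_r$. This is a contradiction for $r\geq2$.

An $\SO(7)$-invariant metric on $P^{13}_r=M^{13}_r/\Z_2$ lifts to one on $M^{13}_r$, which gives the last statement.
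\end{proof}

We end by verifying Remark \ref{rem:sharp}(b). The tangent space of the Grassmannian $\SO(m+2)/\SO(m)\SO(2)$ consists of the real $m\times2$ matrices. Two independent matrices $X$ and $Y$ span a flat plane if and only if $XY^t$ and $X^tY$ are both symmetric. We may assume that $X$ is diagonal, with entries $a\geq b\geq0$ and $a>0$. The solutions $Y$ then form a space containing $X$, whose dimension is $2$ if $a>b>0$, is $3$ if $a=b$, and is $m$ if $b=0$. So for $m\geq3$, at most $m-1$ orthonormal directions orthogonal to $X$ span flat planes with it. Since the sectional curvature is non-negative, $\Ric_m>0$. On the other hand, the Grassmannian is not one of the linear models.

\end{document}
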